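# Linear coarsening in a simple model of condensation with nonlocal dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a stochastic model that conserves the mass density $a$ and the energy density $h$ and condenses when $h>2a^2$. For nonlocal updates, its relaxation has been predicted to follow a coarsening law with exponent $1/2$ and to last a time of order $N^2$ on $N$ sites. We prove that the peaks carrying the excess energy coarsen with exponent $1$, and that the condensate forms in a time of order $N$. In the thermodynamic limit we bound the growth amplitude within a factor $1.6$ and show that, to leading order, the growth is entirely due to direct interactions between peaks. We also exclude the $t^{-1/2}$ decay for the density of peaks above a slowly growing threshold.

## I. Introduction

In real-space condensation, a finite fraction of a conserved quantity collects on one site. A system prepared in an extended state usually gets there by coarsening: many peaks appear, and their number then decreases while the survivors grow.

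A minimal example is the C2C model, introduced as a stochastic version of the discrete nonlinear Schrödinger equation [1,2]. Each of $N$ sites carries a mass $c_i\ge0$ and an energy $\varepsilon_i=c_i^2$. An update redraws three masses uniformly at fixed total mass and energy, so that $\sum_ic_i=Na$ and $\sum_i\varepsilon_i=Nh$ are conserved. We set $a=1$ by rescaling and assume
$$\Delta\equiv h-2>0 .$$
At equilibrium, one site then holds the excess energy $N\Delta$, to leading order [3–5].

For updates of neighboring sites, Iubini, Politi and Politi [2] argued that the energy of a peak performs a random walk, which gives a coarsening length $\ell\sim t^n$ with $n=1/3$. Gotti, Iubini and Politi [6] extended this argument to nonlocal updates, in which the three sites are arbitrary. They predicted $n=1/2$ and a relaxation time of at least order $N^2$, but measured $n\simeq0.68$. They attributed the difference to direct interactions between peaks, and left open whether these become negligible in the thermodynamic limit.

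Other dynamical studies address different questions. Ref. [7] treats the drift of a single peak and the lifetime of metastable extended states. Ref. [8] bounds the time that Brownian motion on the same constraint surface needs to move the condensate between sites. We know of no rigorous coarsening law for the nonlocal model.

In this paper we show that direct interactions dominate. The heuristic reason is simple. When two peaks meet, the lower one splits and the higher one gains a finite fraction of its energy. Peaks of density $\rho$ have energy of order $\Delta/\rho$ and meet at a rate of order $\rho$. The survivors should therefore gain energy at a constant rate, which gives $n=1$. The mechanism resembles collision-induced fragmentation in which the smaller particle breaks [9], with energy conservation as an additional constraint.

Section II states the results and analyzes a single update. Section III treats finite systems, without any closure approximation. Section IV treats the thermodynamic limit. Section V discusses the results and their limits.

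## II. Relaxation laws of the nonlocal model

Updates occur at Poisson times with total rate $N$, which matches the time unit of Ref. [6]. Each triplet is thus updated at rate $\nu=6/[(N-1)(N-2)]$, and each site at rate $3$. We write $\mathcal L$ for the generator, $\langle\cdot\rangle$ for the statistical average, and $C$ for numerical constants.

The allowed states of a triplet form a circle or three arcs. Whether an update may change arc affects only the labels of the sites, so our results hold for both conventions.

### A. Main results

Let $S_k$ be the total energy of the $k$ highest sites, and let $m_4=N^{-1}\sum_ic_i^4$. The participation ratio is $Y_2=\langle m_4\rangle/(Nh^2)$.

**Theorem 1.** For every $\eta>0$ there is $\rho_0>0$, depending only on $\eta$ and on an upper bound for $h$, such that
$$\frac{\langle S_k(t)\rangle}{N}\ \ge\ \Delta\left[1-\Big(1+\frac{3kt}{N}\Big)^{-2/3}\right]-\eta \tag{1}$$
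for every initial configuration, every $t\ge0$ and all $1\le k\le\rho_0N$. Conversely, for all $k$,
$$\frac{\langle S_k(t)\rangle^2}{kN}\le\langle m_4(t)\rangle\le m_4(0)+12h^2t. \tag{2}$$
Let $0<\alpha<1$, and let $\tau$ be the first time at which one site has energy at least $\alpha N\Delta$. For large $N$,
$$\langle\tau\rangle\le\frac{hN}{(1-\alpha)\Delta},\qquad 
\mathrm{Prob}(\tau\le t)\le\frac{m_4(0)+12h^2t}{\alpha^2\Delta^2N}. \tag{3}$$

To read off the exponent, define $\ell(t)=N/k$, where $k$ is the smallest number of sites with $\langle S_k(t)\rangle\ge N\Delta/2$. Apply Eq. (1) with $k=\lceil N/t\rceil$, noting that $1-4^{-2/3}>0.6$, and use Eq. (2). For all large $t$ and $N$,
$$\frac{tN}{t+N}\le\ell(t)\le\frac{4}{\Delta^2}\min\{m_4(0)+12h^2t,\ h^2N\}. \tag{4}$$
For an extended initial state, meaning that $m_4(0)$ is bounded, it follows that
$$\ell(t)\asymp\min(t,N),\qquad Y_2(t)\asymp\min(t/N,1),$$
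where $\asymp$ denotes equality up to factors independent of $t$ and $N$. Hence $n=1$, and by Eq. (3) the condensation time is of order $N$. Any other fixed fraction of the excess energy gives the same exponent.

For the thermodynamic limit we take independent initial masses with density $f_0$. We assume mean $1$, second moment $h$, a finite sixth moment, and $H(f_0)<\infty$, where
$$H(f)=\int f\ln(fe^{c})\,dc\ \ge0.$$
This includes the mixtures of two exponentials used in Refs. [2,6]. Let $f_t$ be the one-site density for $N\to\infty$. In this setting we write $m_4(t)=\int c^4f_t$, and $\rho_b(t)=\int_b^\infty f_t$ for the density of peaks above a threshold $b$.

**Theorem 2.** In the thermodynamic limit,
$$\frac32\,\Delta^2\le\liminf_{t\to\infty}\frac{m_4(t)}t\le\limsup_{t\to\infty}\frac{m_4(t)}t\le\frac{64}{27}\,\Delta^2. \tag{5}$$
For any fixed threshold, a class of updates that includes all those with at most one mass above the threshold contributes only $o(t)$ to $m_4(t)$. The class is defined in Sec. IV B.

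**Theorem 3.** There is a function $D\ge0$ with $\int_0^\infty D\,dt\le H(f_0)$ such that, for all $b\ge16$,
$$\rho_b(t)^2\le\max\big\{8D(t),\ 4^{-(b/384)^{1/8}}\big\}. \tag{6}$$
In particular, $\int^\infty\rho_{b(t)}(t)^2\,dt<\infty$ for any threshold $b(t)\ge(\ln t)^9$.

The last statement is incompatible with $\rho\sim t^{-1/2}$. The second term in Eq. (6) allows for the tail of the background, which any fixed threshold also counts.

### B. The triplet move

Order the masses of a triplet as $c\ge x\ge y$, and put
$$M=c+x+y,\qquad e_2=cx+cy+xy,\qquad e_3=cxy .$$
A move conserves $M$ and $e_2$. We shall often use
$$x/3\le e_2/M\le x+y. \tag{7}$$

Define $r\ge0$ by $e_2=M^2/3-3r^2/4$. Then
$$(c,x,y)=\frac M3(1,1,1)+r\Big(\cos\theta,\ \cos\big(\theta-\tfrac{2\pi}3\big),\ \cos\big(\theta+\tfrac{2\pi}3\big)\Big),$$
with $0\le\theta\le\theta_0$. The endpoint depends on $q=e_2/M^2$. For $q\ge1/4$ it is $\theta_0=\pi/3$. For $q\le1/4$ it is the angle at which $y$ vanishes.

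A move draws $\theta$ uniformly in $[0,\theta_0]$. We denote the new ordered masses by $c',x',y'$ and the average over the move by $\langle\cdot\rangle_\theta$. Note that $r\le 2M/3$ and $y'\le M/3-r/2\le x$.

**Lemma 1.** For all $c\ge x\ge y\ge0$ with $c>0$,
$$\langle c'^2\rangle_\theta-c^2\ \ge\ \frac{x^2+y^2}{3}-\frac43xy-C\,\frac{xy(x+y)}{c}. \tag{8}$$

If $x,y$ are independent, with mean $1$ and second moment $h'$, the first two terms average to $\frac23(h'-2)$. This vanishes exactly on the critical line. It is essential that the coefficient $1/3$ remains valid when $x$ is itself a peak comparable to $c$.

*Proof.* Put $s=x+y$. By energy conservation, Eq. (8) is equivalent to
$$\langle x'^2+y'^2\rangle_\theta\le\tfrac23s^2+Cxys/c. \tag{9}$$

(i) Let $y=0<x$, so that $\theta=\theta_0$. Then $x=\sqrt3\,r\sin\theta_0$ and
$$c'\ge c=\sqrt3\,r\sin(\theta_0+\pi/3)\ge3r/2.$$
By concavity of the sine,
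$$\langle c'-c\rangle_\theta=\frac r{\theta_0}\int_0^{\theta_0}u\sin u\,du\ge\frac r3\,\theta_0\sin\theta_0>\frac r3\sin^2\theta_0 .$$
Since $c'+c\ge3r$, we get $\langle c'^2\rangle_\theta-c^2>x^2/3$. Thus Eq. (9) holds strictly.

(ii) Let $s\le c/2$. Then $q\le1/4$, and the triplet has the same invariants as $(M-x_0,x_0,0)$ for some $x_0\le M/2$. Equating the two values of $e_2$ gives
$$(x_0-s)(M-x_0-s)=xy.$$
The second factor is at least $c/4$, so $0\le x_0-s\le4xy/c\le s/2$. By (i),
$$\langle x'^2+y'^2\rangle_\theta\le\tfrac23x_0^2\le\tfrac23s^2+\tfrac{20}3xys/c .$$

(iii) Let $s\ge c/2$, and set $c=1$ by homogeneity. On this compact set, $\frac23s^2-\langle x'^2+y'^2\rangle_\theta$ is continuous. By (i) it is positive at $y=0$, hence also for $y\le y_0$ with some $y_0>0$. For $y\ge y_0$ it is at least $-2$, while $xys\ge y_0/8$. So Eq. (9) holds with $C\ge16/y_0$. ∎

Next let $F=c^4+x^4+y^4$. Newton's identities give $F=M^4-4M^2e_2+2e_2^2+4Me_3$, so that
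$$F'-F=4M(e_3'-e_3). \tag{10}$$

**Lemma 2.** The following properties hold.

(a) For every $\theta$, $0\le Me_3'\le e_2^2/3$.

(b) With probability at least $1/2$, $Me_3'\ge e_2^2/8$.

(c) $M\langle e_3'\rangle_\theta=\varphi(q)e_2^2$, where $\varphi\ge1/8$ and $\varphi(q)\to1/6$ as $q\to0$.

(d) $M\langle e_3'\rangle_\theta\le\frac{16}{81}c^2x^2+Cc^2xy$.

*Proof.* The parametrization gives
$$e_3=\frac{Me_2}3-\frac{2M^3}{27}+\frac{r^3}4\cos3\theta .$$
The maximum $e_3^+$ is attained at $\theta=0$, where the triplet is proportional to $(1,\beta,\beta)$ with $0\le\beta\le1$. There
$$\frac{Me_3^+}{e_2^2}=\frac{1+2\beta}{(2+\beta)^2},$$
which increases from $1/4$ to $1/3$. This proves (a). If $q\le1/4$, then $\beta\le1/4$ and the ratio is at most $8/27$.

The minimum $e_3^-\ge0$ vanishes when $q\le1/4$. With $u=\theta/\theta_0$ uniform in $[0,1]$ and $\zeta=3\theta_0/2\le\pi/2$,
$$e_3'=e_3^-+(e_3^+-e_3^-)\left[1-\frac{\sin^2u\zeta}{\sin^2\zeta}\right].$$
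The ratio $\sin u\zeta/\sin\zeta$ increases with $\zeta$, from $u$ to $\sin(u\pi/2)$. Hence the bracket is at least $1/2$ for $u\le1/2$. Its mean lies in $[1/2,2/3]$ and tends to $2/3$ as $q\to0$. This proves (b) and (c), and shows that $\varphi\le16/81$ for $q\le1/4$.

For $q\ge1/4$, the function $\varphi=(q/3-2/27)/q^2$ is Lipschitz, with $\varphi(1/4)=4/27<16/81$. Since $q\le1/4+y/M$, we have $\varphi\le16/81+Cy/x$ in all cases. Together with $e_2^2\le c^2x^2+8c^2xy$, this gives (d). ∎

## III. Relaxation at finite size

### A. Upper bound on the coarsening rate

By Eq. (10) and Lemma 2(a),
$$F'-F\le\tfrac43e_2^2\le4(c^2x^2+c^2y^2+x^2y^2).$$
The average of $\varepsilon_i\varepsilon_j$ over distinct pairs is at most $h^2$. Therefore
$$\mathcal Lm_4\le12h^2 . \tag{11}$$
With the Cauchy–Schwarz inequality $S_k^2\le kNm_4$, this proves Eq. (2).

The process $m_4(t)-12h^2t$ is a supermartingale, and $m_4(\tau)\ge\alpha^2\Delta^2N$. Stopping it at $\min(t,\tau)$ proves the second bound in Eq. (3).

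### B. Nucleation of peaks

Lemma 1 is useful only when $c$ is large. We must therefore show that a supercritical background cannot remain without peaks for long.

**Lemma 3.** Fix $K\ge2$ and $\eta>0$. There are constants $\rho_1>0$, $N_1$, $\Lambda_0$ and a function $0\le\Lambda\le\Lambda_0$ of the configuration such that, for $N\ge N_1$,
$$2h\,\mathbf 1_{\mathcal B}\le\eta+\mathcal L\Lambda . \tag{12}$$
Here $\mathcal B$ is the set of configurations in which at most $\rho_1N$ masses exceed $K$ and $\sum_{c_i\le K}c_i^2\ge2N$.

*Proof.* Because the mean mass is $1$, at least $N/5$ sites have mass $v\le5/4$. The sites with mass below $4/3$ carry energy at most $4N/3$. On $\mathcal B$, therefore, at least $2N/(3K^2)$ sites have mass $u\in[4/3,K]$.

Consider a triplet made of such a pair and any third site of mass $z\le K$. For some angle $\chi$ we have $z=M/3+r\cos\chi$ and $u-v=\sqrt3\,r|\sin\chi|$. Since $r\le2K$ and $u-v\ge1/12$,
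$$\frac M3+r-z\ge\frac{(u-v)^2}{6r}\ge\frac1{1728K}\equiv2\delta .$$
The new maximum is at least $M/3+r-K\theta^2$. It is therefore at least $z+\delta$ with probability at least $(3/\pi)\sqrt{\delta/K}$.

For a constant $A>0$, define
$$W=\frac1N\sum_ie^{A\min(c_i,K+\delta)},\qquad 1\le W\le W_0\equiv e^{A(K+\delta)},$$
and set $\rho_1=1/(2W_0)$. Each site is updated at rate $3$, so $\mathcal LW\ge-3W$ for every configuration.

On $\mathcal B$, the sites with $c_i\le K$ contribute at least $W-1/2\ge W/2$ to $W$. Retain the gain terms from the triplets above, each of which is counted at most six times. For large $N$ this gives
$$\mathcal LW\ge\big(-3+\kappa e^{A\delta}\mathbf 1_{\mathcal B}\big)W,$$
where $\kappa>0$ depends only on $K$.

The jumps of $W$ are at most $3W_0/N$, and $\ln(1+s)\ge s-s^2$ for $|s|\le1/2$. Hence, for large $N$,
$$\mathcal L\ln W\ge\frac{\mathcal LW}W-\frac{9W_0^2}N\ge-4+\kappa e^{A\delta}\mathbf 1_{\mathcal B}.$$
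Take $\Lambda=(2h/\kappa)e^{-A\delta}\ln W$, with $A$ so large that $8he^{-A\delta}/\kappa\le\eta$. ∎

### C. Energy of the highest sites

We now derive a closed linear hierarchy of inequalities in the rank $k$. Write $c_{(1)}\ge c_{(2)}\ge\cdots$ for the ordered masses, and let $T$ be the set of the $k$ highest sites, with $k\le\rho_1N$. Put
$$g(c)=\max(c,K)^2,\qquad G_k=\sum_{i\in T}g(c_i),\qquad G_0=0 .$$
Then $S_k\le G_k\le S_k+kK^2$. Since $G_k$ is the maximum of $\sum g(c_i)$ over all sets of $k$ sites, any such set bounds it from below after a move. We classify the triplets by their number of sites in $T$.

*No site in $T$.* Then $G_k$ cannot decrease.

*One site $i$ in $T$.* The increment of $G_k$ is at least $g(c')-g(c_i)$. This is nonnegative if $c_i\le K$, and at least $c'^2-c_i^2$ otherwise. Let $h'=h-S_k/N$. Sums over unordered pairs outside $T$ satisfy
$$\sum(c_j^2+c_l^2)=(N-k-1)Nh',\qquad \sum c_jc_l\le\frac{N^2}2,\qquad\sum c_jc_l(c_j+c_l)\le N^2h .$$
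Multiplying by $\nu$ and using Lemma 1, each site of $T$ with $c_i>K$ contributes to $\mathcal LG_k$ at least
$$2(h'-2)-Ch\,(1/K+k/N).$$
A site with $c_i\le K$ contributes at least zero. It can fall short of this expression only when $h'>2$, and then by at most $2h$. In that case every site outside $T$ has mass at most $K$, so the configuration belongs to $\mathcal B$. Since $h'-2\ge\Delta-G_k/N$, the total contribution is at least
$$2k(\Delta-G_k/N)-2hk\mathbf 1_{\mathcal B}-Chk\,(1/K+k/N).$$

*Two sites in $T$.* Consider the $k+1$ sites formed by $T$ and the third site. By energy conservation, their sum of $g$ after the move is at least $G_k-2K^2$.

One of these sites has mass at most $c_{(k)}$. Indeed, either the site of rank $k$ was not touched, or $x=c_{(k)}$ and $y'\le x$. Discarding that site shows that $G_k$ decreases by at most $g(c_{(k)})+2K^2$, where $g(c_{(k)})=G_k-G_{k-1}$.

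The total rate of these moves is at most $3k(k-1)/(N-1)$. Using $k\,g(c_{(k)})\le N(h+K^2)$, their contribution is at least
$$-\frac{3k(k-1)}N(G_k-G_{k-1})-C(h+K^2)\frac{k^2}N .$$

*Three sites in $T$.* The loss is at most $3K^2$, at a total rate at most $Ck^2/N$.

Adding the four cases,
$$\mathcal LG_k\ge2k\Big(\Delta-\frac{G_k}N\Big)-\frac{3k(k-1)}N(G_k-G_{k-1})-2hk\mathbf 1_{\mathcal B}-Ck\Big[\frac hK+(h+K^2)\frac kN\Big].$$

Choose $K$ large, and then $\rho_0\le\min(\rho_1,1/N_1)$ small, so that the last term is at least $-k\eta$ for $k\le\rho_0N$. Require also $\rho_0(K^2+\Lambda_0)\le\eta$. These choices depend only on $\eta$ and on an upper bound for $h$.

Set $Z_k=G_k+k\Lambda$, so that $S_k\le Z_k\le S_k+\eta N$. Equation (12) and $\Lambda\ge0$ give the hierarchy
$$\mathcal LZ_k\ge2k\Big(\Delta-\eta-\frac{Z_k}N\Big)-\frac{3k(k-1)}N(Z_k-Z_{k-1}). \tag{13}$$
In the time variable $s=t/N$, the deficits $w_k=\Delta-\eta-\langle Z_k\rangle/N$ obey
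$$\partial_sw_k\le-2kw_k+3k(k-1)(w_{k-1}-w_k),\qquad w_k(0)\le\Delta. \tag{14}$$

The functions $u_k=(1+3ks)^{-2/3}$ satisfy the opposite differential inequality. Indeed, $(1+z)^{2/3}\le1+2z/3$ gives
$$3k(k-1)(u_{k-1}-u_k)\le6ku_k\frac{(k-1)s}{1+3(k-1)s}\le6ku_k\frac{ks}{1+3ks}=\partial_su_k+2ku_k .$$
The coupling to $w_{k-1}$ in Eq. (14) is nonnegative, and it vanishes for $k=1$. Induction on $k$ therefore yields $w_k\le\Delta u_k$. This is Eq. (1), after renaming $2\eta$ as $\eta$.

Finally, take $k=1$ and $\eta=(1-\alpha)\Delta/8$ in Eq. (13). Before time $\tau$ we have $\mathcal LZ_1\ge\frac32(1-\alpha)\Delta$, while $0\le Z_1\le\frac32hN$ at all times. Optional stopping gives the first bound in Eq. (3). This completes the proof of Theorem 1. ∎

## IV. Relaxation in the large-$N$ limit

### A. Kinetic equation and entropy production

Let $p=f_t^{\otimes3}$. Let $\bar p$ be its average over the allowed states at fixed $M$ and $e_2$, and let $Qf_t$ be a one-site marginal of $\bar p$.

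The standard tree argument of kinetic theory [10,11] applies. Traced backward in time, each site involved in the history of a given site is updated at rate $3$ and brings in two more. The resulting tree is finite, and the probability that it contains a repeated site vanishes as $N\to\infty$. The one-site law thus converges in total variation to the solution of
$$f_t=e^{-3t}f_0+3\int_0^te^{-3(t-s)}Qf_s\,ds. \tag{15}$$
A move multiplies $c^6+x^6+y^6$ by at most $9$, so sixth moments stay bounded on finite time intervals, uniformly in $N$. Moments up to the fourth therefore converge. In particular, $m_4(t)\le m_4(0)+12h^2t$.

Define $U_R(t)=\int_R^\infty c^2f_t$. Apply Eq. (1) conditionally on the initial configuration, whose mass and energy densities converge to $1$ and $h$. Take $k=\lfloor\rho N\rfloor$ and use $S_k\le\sum_{c_i>R}c_i^2+kR^2$. Letting $N\to\infty$, then $t\to\infty$, and then $\rho,\eta\to0$, we obtain
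$$\liminf_{t\to\infty}U_R(t)\ge\Delta\qquad\text{for every }R. \tag{16}$$

The product of the densities $e^{-c_i}$ is stationary for the finite system, so relative entropy with respect to it cannot increase. Superadditivity and lower semicontinuity then give $H(f_t)\le H(f_0)$.

Put $D(t)=\int p\ln(p/\bar p)$. The function $\bar p\,e^M$ depends only on the invariants, so
$$3H(f_t)=D+\int\bar p\ln(\bar p\,e^M)\ge D+3H(Qf_t).$$
By Eq. (15) and convexity of $H$,
$$0\le H(f_t)\le X(t)\equiv e^{-3t}H(f_0)+\int_0^te^{-3(t-s)}\big[3H(f_s)-D(s)\big]ds .$$
Consequently $\dot X=3(H-X)-D\le-D$. Together with the usual bound of the Hellinger distance by relative entropy, this gives
$$\int_0^\infty D\,dt\le H(f_0),\qquad\int(\sqrt p-\sqrt{\bar p})^2\le D. \tag{17}$$

### B. Direct interactions between peaks

We have $\dot m_4=\int(\langle F'\rangle_\theta-F)\,p$. We split the updates into the classes $e_2\le RM$ and $e_2>RM$, with $R\ge2h$ fixed. By Eq. (7), the first class contains every triplet with at most one mass above $R/2$. The second contains every triplet with at least two masses above $3R$.

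*The first class is negligible.* We bound its current by the entropy production, as is customary in the theory of hydrodynamic limits [12]. Let $0\le\omega\le1$ be a function of $M$ and $e_2$ that is supported on the first class. Then
$$J_\omega\equiv\int\omega\,(\langle F'\rangle_\theta-F)\,p=\int\omega\,(\langle F'\rangle_\theta-F)(p-\bar p).$$
On this class, Eq. (10) and Lemma 2(a) give $|\langle F'\rangle_\theta-F|\le\frac43R^2M^2$. Also $\int M^4\bar p=\int M^4p\le81m_4$. By the Cauchy–Schwarz inequality and Eq. (17),
$$|J_\omega|\le24R^2\sqrt{D\,m_4}.$$
Now $m_4=O(1+t)$, and $\int_{t_0}^\infty D\,dt\to0$ as $t_0\to\infty$. A second use of Cauchy–Schwarz, in time, gives
$$\int_0^t|J_\omega|\,ds=o(t). \tag{18}$$
This proves the last statement of Theorem 2.

*The peaks carry exactly the excess energy.* Choose $\omega=\min(1,M/L)$ on the first class. In this paragraph, $o(1)$ refers to $L\to\infty$ at fixed $R$, uniformly in time.

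Triplets with $c\le\sqrt L$ contribute $O(R^2h/\sqrt L)$ to $J_\omega$. For the other triplets of the class, $x,y\le3R$ and $q\to0$. Lemma 2(c) then gives
$$\omega\,(\langle F'\rangle_\theta-F)=4c^2\min(1,c/L)\left[\frac{(x+y)^2}6-xy\right]+c^2\,o(1).$$
For an upper bound, integrate the positive term over $x,y\le3R$ and the negative term only over $x,y\le R/2$. The first integral is at most $(h-U_{3R}+1)/3$. The second is at least $(1-2h/R)^2\ge1-4h/R$. There are three choices for the highest site, so
$$J_\omega\le4V\,\big(\Delta-U_{3R}+12h/R\big)+o(1),$$
where
$$V=\int_{\sqrt L}^\infty c^2\min(1,c/L)f_t\ \in[U_L,h].$$

By Eq. (16), $\liminf_tV\ge\Delta$, and the positive part of $\Delta-U_{3R}$ tends to zero. Average over time, use Eq. (18), and let $L\to\infty$. We find
$$\limsup_{t\to\infty}\frac1t\int_0^t|U_{3R}-\Delta|\,ds\le\frac{12h^2}{R\Delta}. \tag{19}$$

*The second class fixes the amplitude.* Its contribution to $\dot m_4$ is
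$$I_R=4\int_{e_2>RM}\big(M\langle e_3'\rangle_\theta-Me_3\big)\,p .$$
Here $x>R/2$ and $Me_3\le3c^2xy$. Moreover,
$$\int_{x>R/2}c^2xy\,p\le\frac{12h^2}R,$$
because there are six orderings and $\int_{R/2}^\infty cf_t\le2h/R$.

For the lower bound, use $M\langle e_3'\rangle_\theta\ge c^2x^2/8$ on the triplets with exactly two masses above $3R$. For the upper bound, use Lemma 2(d). This gives
$$\frac32U_{3R}^2-\frac{Ch^2}R\ \le\ I_R\ \le\ \frac{64}{27}U_{R/2}^2+\frac{Ch^2}R .$$
Integrate in time, apply Eqs. (18) and (19), and let $R\to\infty$. This proves Eq. (5). ∎

### C. Density of peaks

A collision of two peaks often produces three, whereas the reverse process requires three peaks to meet. The entropy production controls this imbalance.

If $x>24b$, then $e_2>8bM$ by Eq. (7). By Lemma 2(b), with probability at least $1/2$ the move then gives
$$y'\ge\frac{e_3'}{e_2}\ge\frac{e_2}{8M}>b .$$
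The event that all three masses exceed $b$ thus has probability at least $\rho_{24b}^2/2$ under $\bar p$. Under $p$ its probability is $\rho_b^3$. By Eq. (17), the square roots of these two probabilities differ by at most $\sqrt D$. Hence
$$\rho_{24b}^2\le4\rho_b^3+4D. \tag{20}$$

Let $v_j=\rho_{b_j}^2$, with $b_j=16\cdot24^j$. This sequence is nonincreasing, and $v_0\le1/256$ by Markov's inequality.

Suppose that $v_J>8D$. Then Eq. (20) gives $64v_{j+1}\le(64v_j)^{3/2}$ for all $j<J$, so that $v_J\le4^{-(3/2)^J}$. Since $(3/2)^8>24$, we have $(3/2)^J\ge(b/384)^{1/8}$ for $b_J\le b<b_{J+1}$. This proves Eq. (6).

For $b(t)\ge(\ln t)^9$, both terms on the right of Eq. (6) are integrable in time. This completes the proof of Theorem 3. ∎

## V. Conclusions

Direct interactions between peaks are not a finite-size correction to the nonlocal C2C dynamics. They produce the whole leading growth of the participation ratio, which answers the question raised in Ref. [6]. Throughout the condensed phase, the excess energy coarsens on a scale $\ell\asymp\min(t,N)$. A site acquires any fixed fraction $\alpha<1$ of it in a time of order $N$, rather than the predicted $N^2$.

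The exponent $n=1$ refers to the peaks that carry the excess energy. A count above a low threshold also includes the small fragments produced in collisions, and it may decay more slowly than $1/t$. Theorem 3 excludes $t^{-1/2}$ for this count but does not determine its exponent. The value $0.68$ measured in Ref. [6] is compatible with our results, although we do not derive it.

Three further questions remain open. We have bounded $m_4(t)/t$ without proving that it converges. The constant $\rho_0$ in Theorem 1 is not optimized, so we do not determine the onset of coarsening as $h\to2$, where long metastable stages are expected [7]. Finally, $\tau$ is the formation time of the condensate, and we have not bounded the mixing time of the full distribution.
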